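\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\G}{\Gamma}
\newcommand{\ol}{\overline}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Le}{\Lambda_{\mathrm{edge}}}
\newcommand{\Lr}{\Lambda_{\mathrm{rank}}}

\begin{document}

\title{Optimal fold bounds for stretch factors in Out$(F_r)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hillen proved that an irreducible train track map with $m$ folds on a graph with $n$ edges has stretch factor $\lambda$ satisfying $\lambda^n\ge m+1$. We show that either $\lambda^n\ge m\lambda+1$ or $\lambda^n>2m-\frac14$. This gives the least stretch factor exactly for $m\le 2^{n-1}-n$, and for $n\ge4$ it gives the least value of $\lambda^n$ asymptotically as $m\to\infty$. When all folds are proper full folds, the first inequality always holds and is sharp for every $m$ and $n$. We also solve the asymptotic problem with the rank $r$ in place of $n$. The exponent $3r-3$ drops to the optimal value $2r-1$ once $m\ge18r^2$, and the answer changes form at $m=r^{3/2}$ and at $m=r^2$.
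\end{abstract}

\maketitle

\section{Introduction}

Let $F_r$ be the free group of rank $r\ge2$. The stretch factor of $\varphi\in\mathrm{Out}(F_r)$ is the largest exponential growth rate of a conjugacy class under iteration of $\varphi$. If $\varphi$ is irreducible, this number is the leading eigenvalue $\lambda$ of the transition matrix of an irreducible train track representative $f:\G\to\G$ \cite{BH}. The map $f$ factors into folds followed by a graph isomorphism \cite{St}. We ask how small $\lambda$ can be when there are $m$ folds.

Algom-Kfir and Rafi showed that the logarithm of the least stretch factor in rank $r$ has order $1/r$ \cite{AKR}, and the least stretch factor of a fully irreducible element of $\mathrm{Out}(F_3)$ was found in \cite{AHLP}. The closest earlier result is due to Hillen \cite[Theorem A]{Hil}. For an irreducible homotopy equivalence with $m$ folds on a graph with $n$ edges, it states
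\begin{equation}\label{hillen}
\lambda^n\ge m+1 .
\end{equation}
For primitive transition matrices, \eqref{hillen} also follows from a matrix inequality of Ham and Song \cite[Lemma 3.1]{HS}. That inequality is attained by weighted cycles among irreducible matrices, so an improvement must use topology. Call $f$ \emph{tight} if no edge image backtracks. All train track maps are tight.

\begin{thmA}
Let $f$ be a tight irreducible homotopy equivalence of a graph with $n$ edges, with a fold decomposition consisting of $m$ folds. Then either
$$\lambda^n\ge m\lambda+1,\qquad\text{or}\qquad \lambda>\tfrac32\ \text{ and }\ \lambda^n>2m-\tfrac14 .$$
\end{thmA}

For $m\ge1$ each alternative is strictly stronger than \eqref{hillen}. Tightness cannot be dropped, see Section \ref{further}. Let $\Le(n,m)$ be the least stretch factor of an irreducible train track map on a graph with $n$ edges that has a decomposition with at least $m$ folds.

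\begin{cor}\label{edgecor}
\textup{(i)} If $n\ge3$ and $1\le m\le 2^{n-1}-n$, then $\Le(n,m)$ is the positive root of $x^n-mx-1$. This fails for $m=2^{n-1}-1$.

\textup{(ii)} As $m\to\infty$, uniformly in $n\ge4$,
$$\Le(n,m)^n=(1+o(1))\,m\cdot\min\{m^{1/(n-1)},\,2\}.$$
\end{cor}

If we also count the edges of the intermediate graphs, a single optimal inequality covers the whole range, with no tightness assumption. It applies in particular to the proper full fold decompositions studied by Pfaff \cite{Pf}.

\begin{thmB}
Let $f$ be an irreducible homotopy equivalence, with a decomposition into $m\ge1$ folds in which every graph has at most $N$ edges. Then
$$\lambda^N\ge m\lambda+1 .$$
In particular $\lambda^n\ge m\lambda+1$ if all folds are proper full folds. Equality is attained by train track maps for every $m\ge1$ and $N\ge2$.
\end{thmB}

In $\mathrm{Out}(F_r)$ one knows the rank of $\G$ but not its number of edges. Since $n\le3r-3$, inequality \eqref{hillen} gives $m<\lambda^{3r-3}$. For maps with many folds this exponent is too large.

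\begin{thmC}
An irreducible train track map with $m$ folds on a graph of rank $r$ satisfies
$$m<\max\{\lambda^{2r-1},\ 2\lambda^{2r-2},\ 6(r-1)\lambda^{r-1}\}.$$
If $m\ge18(r-1)^2$, the last term can be omitted.
\end{thmC}

One might hope that $2r-1$ can replace $n$ for all $m$, up to a constant factor. It cannot, and the last term in Theorem C reflects a real phenomenon. Define $\Lr(r,m)$ like $\Le(n,m)$, using graphs of rank $r$.

\begin{thmD}
\textup{(i)} There is an absolute constant $C_0$ such that, for all $r\ge3$ and $m\ge18r^2$,
$$m/2<\Lr(r,m)^{2r-1}\le C_0\,m .$$

\textup{(ii)} As $r$ and $m$ both tend to infinity,
$$r\log\Lr(r,m)=(1+o(1))\cdot
\begin{cases}
\frac13\log m & \text{if } m\le r^{3/2},\\
\log (m/r) & \text{if } r^{3/2}\le m\le r^2,\\
\frac12\log m & \text{if } m\ge r^2.
\end{cases}$$
\end{thmD}

\begin{rk}
A map can have fold decompositions of different lengths, and our inequalities hold for all of them. The formulas in Corollary \ref{edgecor} and Theorem D(ii) remain true if we require \emph{every} decomposition to have at least $m$ folds.
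\end{rk}

\noindent\textbf{Structure of the Paper.} Section \ref{background} fixes terminology, and Section \ref{excess} compares folds with the lengths of edge images. Section \ref{words} uses Fox calculus to extract the topological constraint behind Theorem A, which is proved in Section \ref{lower}. Sections \ref{record} and \ref{legal} prove Theorems B and C. Section \ref{examples} builds the extremal maps and proves Corollary \ref{edgecor} and Theorem D. Section \ref{further} gives applications and says what remains open.

\section{Background}\label{background}

Graphs are finite and connected. A \emph{graph map} sends vertices to vertices and edges to nonempty edge paths. We read edge paths as words in the edges, write $\ol e$ for the reverse of $e$, and write $|u|$ for the number of letters of $u$. Paths are never tightened.

\begin{df}(Irreducible Map)
The \emph{transition matrix} of $f:\G\to\G$ records how often each $f(e)$ crosses each edge, in either direction. As in \cite{Hil}, $f$ is \emph{irreducible} if this matrix is irreducible and all vertices of $\G$ have valence at least $3$. A rank $r$ graph of this kind has at most $2r-2$ vertices and $3r-3$ edges.
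\end{df}

We use two consequences of the Perron--Frobenius theorem for an irreducible map with leading eigenvalue $\lambda$. First, there are positive edge lengths $\ell$ with $\ell(f(e))=\lambda\ell(e)$ for all $e$. Second, for any positive edge lengths $x$,
\begin{equation}\label{test}
x(f(e))\le\theta\,x(e)\text{ for all }e\quad\Longrightarrow\quad\lambda\le\theta .
\end{equation}

\begin{df}(Legal, Train Track Map)
Let $Df(e)$ be the first letter of $f(e)$. A \emph{turn} is a pair of oriented edges with the same initial vertex, and the path $ee'$ takes the turn $\{\ol e,e'\}$. A turn is \emph{legal} if its two edges have different images under every $Df^j$, $j\ge0$. A path or loop is legal if all turns it takes are legal. A homotopy equivalence $f$ is a \emph{train track map} if every $f(e)$ is legal. It then sends legal loops to legal loops.
\end{df}

\begin{df}(Folds)
A \emph{fold} identifies initial segments of two distinct oriented edges with the same initial vertex. It is \emph{complete}, \emph{proper full} or \emph{partial} according as two, one or none of the segments are whole edges. The number of edges then changes by $-1$, $0$ or $+1$. We allow a \emph{self-fold}, which is a partial fold of a loop edge with its own reverse. The two segments become one edge of the new graph, called the \emph{fold edge}. A \emph{fold decomposition} is a factorization $f=h\circ f_m\circ\dots\circ f_1$ into folds $f_j:\G_j\to\G_{j+1}$ and a graph isomorphism $h$, where $\G_1=\G$.
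\end{df}

\section{Folds and Excess}\label{excess}

\begin{df}(Label, Excess)
The \emph{label} of an edge of $\G_j$ is its image in $\G$ under $h\circ f_m\circ\dots\circ f_j$. The \emph{excess} of $f$ is $c(f)=\sum_e(|f(e)|-1)$.
\end{df}

The first half of the next lemma is in \cite[Section 3]{Hil}. The second is Stallings' algorithm \cite{St}.

\begin{lem}\label{excesslem}
Let $f$ be an irreducible homotopy equivalence. Every fold decomposition has at most $c(f)$ folds. If $f$ is tight, some decomposition has exactly $c(f)$ folds.
\end{lem}

\begin{proof}
The labels have $n+c(f)$ letters in total on $\G_1$, and $n$ letters on $\G_{m+1}$. Each fold removes one copy of the label of its fold edge. This proves the first statement.

Suppose $f$ is tight. Whenever two oriented edges at a vertex have labels with the same first letter, fold along that one letter. Labels stay reduced, and the process stops at an immersion onto $\G$ that is surjective on $\pi_1$. This is a homeomorphism, and it is a graph isomorphism because $\G$ has no vertex of valence two.
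\end{proof}

To show that all decompositions of a given map are long, we use the following.

\begin{lem}\label{short}
Let $\mathcal S$ be a set of words, closed under subwords and inverses, that contains $f(e)$ for all edges $e$ except one edge $E$. In a fold decomposition of $f$, consider the first fold, if any, whose fold edge has a label $z\notin\mathcal S$. It is a self-fold of an edge whose label $zy\ol z$ is a subword of $f(E)^{\pm1}$.
\end{lem}

\begin{proof}
Call an edge long if its label is not in $\mathcal S$. Each earlier fold replaces an edge by the fold edge and at most one remaining piece. So up to this point there is at most one long edge, and its label is a subword of $f(E)^{\pm1}$. Both segments labelled $z$ must lie in this edge.
\end{proof}

\section{Admissible Words}\label{words}

Let $F$ be the free group with basis $e_1,\dots,e_n$.

\begin{df}(Admissible)
A list $u_1,\dots,u_n$ of reduced words in $F$ is \emph{admissible} if it is a basis of $F$ or satisfies a nontrivial relation.
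\end{df}

\begin{lem}\label{adm}
If $f$ is a tight homotopy equivalence of a graph with edges $e_1,\dots,e_n$, then the list $f(e_1),\dots,f(e_n)$ is admissible.
\end{lem}

\begin{proof}
For vertices $v,w$, the map $f$ is a bijection from homotopy classes of paths joining $v$ to $w$ onto those joining $f(v)$ to $f(w)$. If $f$ is bijective on vertices, every edge is therefore homotopic to the image of a path. The $f(e_j)$ then generate $F$, so they form a basis. If $f(v)=f(w)$ with $v\ne w$, some reduced path from $v$ to $w$ has null-homotopic image, and this is a relation.
\end{proof}

\begin{lem}\label{fox}
Let $u_1,\dots,u_n$ be admissible, and let $M_{jl}$ count the letters $e_l^{\pm1}$ in $u_j$. Suppose that $u_j\in\langle e_1,\dots,e_{j+1}\rangle$ and $M_{j,j+1}=1$ for all $j<n$. Put $Q_1=1$ and $Q_{j+1}=\sum_{l\le j}M_{jl}Q_l$. Then
$$M_{n1}\le 1+\sum_{l\ge2}M_{nl}Q_l .$$
\end{lem}

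\begin{proof}
The elements $e_1,u_1,\dots,u_{n-1}$ form a basis of $F$. Let $H=\langle u_1,\dots,u_{n-1}\rangle$. If $u_n\notin H$, write $u_n=hwh'$ in this basis, where $h,h'\in H$ and $w$ begins and ends with letters $e_1^{\pm1}$. The Stallings graph of $\langle H,w\rangle$ is the rose of $H$ with a circle or a lollipop reading $w$ attached, so it has rank $n$. Hence $u_1,\dots,u_n$ satisfy no relation, and by admissibility they generate $F$. This forces $w=e_1^{\pm1}$. Thus $u_n\in H\cup He_1^{\pm1}H$.

Let $\partial:F\to\mathbb ZF$ be the Fox derivative \cite{Fox} with respect to $e_1$ in the new basis. That is, $\partial(gg')=\partial g+g\,\partial g'$, $\partial e_1=1$ and $\partial H=0$. Let $\|\cdot\|$ be the $\ell^1$ norm on $\mathbb ZF$. By the first paragraph, $\|\partial u_n\|\le1$.

Now expand $\partial u_j$ in the original letters. Each letter $e_l^{\pm1}$ contributes a term $\pm g\,\partial e_l$ with $g\in F$. Since $\partial u_j=0$ for $j<n$, induction gives $\|\partial e_l\|\le Q_l$. In the expansion of $\partial u_n$, a letter $e_1$ contributes the prefix of $u_n$ before it, and a letter $\ol e_1$ contributes minus the prefix ending with it. These prefixes are distinct because $u_n$ is reduced, so their signed sum has norm $M_{n1}$. The triangle inequality finishes the proof.
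\end{proof}

\section{Lower Bound Proof}\label{lower}

The proof begins with a weighted version of the count in \cite{HS,Hil}. This count proves the theorem unless the transition matrix is almost triangular, and in that case we can bring in Lemma \ref{fox}.

\begin{proof}[Proof of Theorem A]
By Lemma \ref{excesslem} we may replace $m$ by $c=c(f)$. Put $\Delta=\lambda^n-c\lambda-1$ and assume $\Delta<0$. We must show that $\lambda>\frac32$ and $\lambda^n>2c-\frac14$.

Let $e_1$ be a shortest edge, and scale so that $\ell(e_1)=1$. The \emph{depth} $d(e)$ is the least $j$ such that $f^j(e_1)$ crosses $e$. For each edge $e\neq e_1$, mark one occurrence of $e^{\pm1}$ in the image of an edge of depth $d(e)-1$. Call the other $c+1$ letters of the edge images \emph{free}. Give a free letter $x$ of $f(e)$ the weight $\wt(x)=\lambda^{n-1-d(e)}\ell(x)$. Sum the equations $\lambda^{n-d(e)}\ell(e)=\lambda^{n-1-d(e)}\ell(f(e))$ over all $e$. The marked letters cancel, leaving
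$$\lambda^n=\sum_{x\text{ free}}\wt(x).$$
If all depths are at most $n-2$, then all weights are at least $\lambda$ and $\Delta\ge0$. So we can number the edges with $d(e_j)=j-1$. Write $u_j=f(e_j)$ and $\ell_j=\ell(e_j)$. For $j<n$, the word $u_j$ lies in $\langle e_1,\dots,e_{j+1}\rangle$ and contains $\mu_j\ge1$ letters $e_{j+1}^{\pm1}$. All $k=|u_n|$ letters of $u_n$ are free, so
\begin{equation}\label{delta}
\Delta=\sum_{j<n}\ \sum_{x\text{ free in }u_j}(\wt(x)-\lambda)\ +\ \ell(u_n)-(k-1)\lambda-1 .
\end{equation}
The terms of the double sum are nonnegative and $\ell(u_n)\ge k$. Hence $k\ge2$.

For $1\le i<n$ put $D_i=\lambda^i-\ell_{i+1}$. Iterating $\lambda\ell_j=\ell(u_j)$ gives
\begin{equation}\label{split}
D_i=\sum_{j\le i}\ \sum_{x\text{ free in }u_j}\lambda^{i-j}\ell(x),
\qquad
\lambda^{n-i}\ell_{i+1}=\sum_{j>i}\ \sum_{x\text{ free in }u_j}\wt(x).
\end{equation}
Once $i$ is chosen we write $L=\ell_{i+1}$, $D=D_i$ and $y=\lambda^{n-i}$. Then $\lambda^n=y(L+D)$.

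\medskip
\noindent\textit{Claim 1: We have $\lambda>\frac32$, and there is an index $i<n$ with the following properties.
\begin{enumerate}
\item[(a)] If $y\ge2$, then $\lambda^n>2c-\frac14$.
\item[(b)] If $i=n-1$, then $\mu_{n-1}\ge2$ or $u_n$ crosses $e_n$.
\end{enumerate}}

\noindent\textit{Proof of Claim 1 when some $\mu_i\ge2$:} Take such an $i$, so that (b) holds. The word $u_i$ has a free letter $e_{i+1}^{\pm1}$, of weight $yL\ge\ell(u_n)\ge k$. By \eqref{delta},
$$\Delta\ge(k-\lambda)+k-(k-1)\lambda-1=(2-\lambda)k-1 .$$
As $k\ge2$ and $\Delta<0$, we get $\lambda>\frac32$. By \eqref{split} we have $D\ge L$, the words $u_1,\dots,u_i$ have at most $D-L+1$ free letters, and the others have at most $yL$. Hence $c\le D-L+yL$. If $y\ge2$, then $\lambda^n-2c\ge(y-2)(D-L)\ge0$. \hfill$\diamond$

\medskip
\noindent\textit{Proof of Claim 1 when all $\mu_j=1$:} Lemma \ref{fox} applies, by Lemma \ref{adm}. We first show by induction that $Q_{j+1}\le D_j$. Assume $Q_l\le\lambda^{l-1}$ for $l\le j$. Let $\sigma\ge1$ be the largest ratio $Q_l/\ell_l$ with $l\le j$, attained at $l_0$. Since $\ell_j\le\lambda^{j-l_0}\ell_{l_0}$,
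$$Q_{j+1}\le\sigma(\lambda\ell_j-\ell_{j+1})\le\lambda^{j-l_0+1}Q_{l_0}-\ell_{j+1}\le D_j .$$

Set aside one letter of $u_n$, choosing $e_1^{\pm1}$ if possible. By Lemma \ref{fox}, the other letters can be grouped into \emph{blocks}. Each block consists of one letter $e_{j+1}^{\pm1}$, for some $j\ge1$, and at most $D_j$ letters $e_1^{\pm1}$. Blocks need not be subwords. Choose a block with the largest ratio $\rho$ of number of letters to total length. Say it consists of $e_{i+1}^{\pm1}$ and $t$ letters $e_1^{\pm1}$, so that
$$\rho=\frac{1+t}{L+t}.$$
Property (b) holds for this $i$. If $\rho\le1/\lambda$, then $\ell(u_n)\ge1+(k-1)\lambda$ and $\Delta\ge0$. So $\rho>1/\lambda$.

Put $s=\max\{t,1\}$. We have $D\ge s$. Indeed $D\ge t$, and if $t=0$ then $L<\lambda$, so $D>0$ and \eqref{split} gives $D\ge1$. Also $yL\ge\ell(u_n)\ge L+t+1$.

The words $u_1,\dots,u_i$ have at most $D$ free letters. Free letters of $u_j$ with $i<j<n$ have weight at least $\lambda>1/\rho$. By \eqref{split}, these letters and the blocks have total weight at most $yL-1$. Therefore $c\le D+\rho(yL-1)$. For any $\kappa$ with $1\le\kappa\le\min\{y,2\}$, it follows that
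\begin{equation}\label{affine}
\lambda^n-\kappa c-1\ \ge\ (y-\kappa)s-(\kappa\rho-1)(yL-1).
\end{equation}
As a function of $y$, the right side has slope at least $s-(2\rho-1)L$. This equals $L-1$ if $t=0$, and $((L-1)^2+t^2-1)/(L+t)$ if $t\ge1$, so it is nonnegative. We may therefore replace $y$ by $(L+t+1)/L$ on the right side of \eqref{affine}, and obtain
\begin{align*}
\lambda^n-\kappa c-1&\ge L+\frac{s(t+1)}{L}-1-(\kappa-1)(s+t+1)\\
&\ge(2-\kappa)(s+t+1)-1-\big(\sqrt{t+1}-\sqrt s\big)^2 .
\end{align*}
The square vanishes for $t=0$ and is less than $\frac14$ for $t\ge1$. If $\lambda\le\frac32$, the choice $\kappa=\lambda$ gives $\Delta\ge0$, a contradiction. If $y\ge2$, the choice $\kappa=2$ gives (a). \hfill$\diamond$

\medskip
If $\lambda\ge2$ or $i\le n-2$, then $y\ge2$ and we are done. So assume $\lambda<2$ and $i=n-1$. Now $L=\ell_n$ and $\ell(u_n)=\lambda L$, so $u_n$ crosses $e_n$ at most once. Write $\mu=\mu_{n-1}$.

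\medskip
\noindent\textit{Claim 2: We have $u_j=e_{j+1}^{\pm1}$ for $j\le n-2$, and $u_{n-1},u_n\in\langle e_1,e_n\rangle$.}

\medskip
\noindent\textit{Proof of Claim 2:} Let $\Sigma$ be the part of the double sum in \eqref{delta} that comes from letters other than $e_n^{\pm1}$. Let $\eta$ be the sum of $\ell(x)-1$ over the letters $x\ne e_n^{\pm1}$ of $u_n$.

If $u_n$ crosses $e_n$, then $(\lambda-1)L=k-1+\eta$. So $L\ge k-1+\eta$ and $\ell(u_n)\ge2(k-1+\eta)$. If not, then $\mu\ge2$ by (b), and $u_{n-1}$ has a free letter $e_n^{\pm1}$ of weight $\ell(u_n)=k+\eta$. In both cases \eqref{delta} gives
$$0>\Delta\ge\Sigma+2\eta+(2-\lambda)(k-1)-1\ge\Sigma+2\eta-(\lambda-1).$$
A free letter of $u_j$ with $j\le n-2$ would add at least $\lambda^2-\lambda\ge\lambda-1$ to $\Sigma$, so there is none. Hence $\ell_j=\lambda^{j-1}$ for $j<n$. A letter $e_j^{\pm1}$ with $1<j<n$ in $u_{n-1}$ or $u_n$ would now add at least $\lambda-1$ to $\Sigma$ or $\eta$. \hfill$\diamond$

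\medskip
By Claim 2 and Lemma \ref{adm}, the pair $u_n,u_{n-1}$ is admissible in $\langle e_1,e_n\rangle$. If $u_n$ did not cross $e_n$, it would equal $e_1^{\pm k}$ with $k\ge2$. The pair would then be neither a basis nor satisfy a relation, since $u_{n-1}$ crosses $e_n$. So $u_n$ has one letter $e_n^{\pm1}$ and $\nu\ge1$ letters $e_1^{\pm1}$, and $L=\nu/(\lambda-1)$.

Let $K$ count the letters $e_1^{\pm1}$ in $u_{n-1}$. Lemma \ref{fox}, applied to the pair, gives $K\le1+\mu\nu$. We also have $\lambda^{n-1}=K+\mu L$ and $c=K+\mu+\nu-1\le K+\mu\nu$. Therefore
\begin{align*}
\lambda^n-2c&\ge-(2-\lambda)K+\mu\nu\Big(\frac{\lambda}{\lambda-1}-2\Big)
\ge\mu\nu\,\frac{(2-\lambda)^2}{\lambda-1}-(2-\lambda)\\
&>(2-\lambda)^2-(2-\lambda)\ge-\tfrac14 .\qedhere
\end{align*}
\end{proof}

\section{Record Folds}\label{record}

For Theorem B we follow the periodic fold line of the decomposition, a standard construction (see \cite{Pf}), and stop at a fold that is shorter than all earlier ones.

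\begin{proof}[Proof of Theorem B]
Give each edge of $\G_j$ the $\ell$-length of its label. Repeating the decomposition gives metric graphs $\G_j$ and folds $f_j$ for all $j\in\mathbb Z$, where $\G_{j+m}$ is $\G_j$ scaled by $1/\lambda$. Let $s_j$ be the length of the fold edge of $f_j$. Then $\vol\G_j-\vol\G_{j+1}=s_j$, so $\lambda>1$. Also $s_{j+m}=s_j/\lambda$.

The return map of $\G_j$ multiplies all edge lengths by $\lambda$. Its transition matrix is irreducible, because its iterates factor through those of $f$ and folds are surjective. So the image of the $k$ shortest edges must cross some other edge, if there is one. Consequently, when the edge lengths of $\G_j$ are listed in increasing order, each is at most $\lambda$ times the previous one.

Let $j$ be the first index with $s_j\le1$, and rescale so that $s_j=1$. Put $\sigma=\min_{i<j}s_i$. Then $1<\sigma\le s_{j-m}=\lambda$, and
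$$(\lambda-1)\vol\G_j=s_{j-m}+\dots+s_{j-1}\ge\lambda+(m-1)\sigma .$$
An edge of length $\sigma$ appears as a fold edge before time $j$. A fold can only subdivide edges longer than its own fold edge, so $\G_j$ still has an edge of length $\sigma$. If $f_j$ is partial, then $\G_j$ has at most $N-1$ edges. Otherwise $\G_j$ also has an edge of length $1$. In both cases
$$\vol\G_j\le1+\sigma(1+\lambda+\dots+\lambda^{N-2}).$$
The two displays give $m\sigma+1\le\sigma\lambda^{N-1}$. Hence $m\le\lambda^{N-1}-1/\sigma\le\lambda^{N-1}-1/\lambda$. Equality holds in Example \ref{rose}.
\end{proof}

\section{Legal Loops}\label{legal}

To bring in the rank, we iterate a legal loop instead of a shortest edge. The loop we use has the least average edge length. The resulting chain of subgraphs is bounded by Euler characteristic, as is familiar for free factor systems \cite{BFH}.

\begin{lem}\label{looplem}
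Let $f$ be an irreducible train track map with $\lambda>1$, on a graph with rank $r$, $V$ vertices and $n$ edges. There is an integer $q$ with $1\le q\le2n$ such that
$$c(f)\le q\big(\lambda^{\,r-1+\min\{r,\lfloor V/q\rfloor\}}-1\big).$$
\end{lem}

\begin{proof}
A long path $f^j(e)$ repeats an oriented edge, so legal loops exist. A legal loop that repeats an oriented edge splits there into two legal loops. Hence the minimum of $\ell(\gamma)/|\gamma|$ over legal loops is attained by a loop $\gamma$ with no repeated oriented edge. Put $q=|\gamma|\le2n$. The loop $\gamma$ is not a proper power, so neither is any $f^j(\gamma)$.

Let $G_{-1}=\emptyset$, and let $G_j$ be the subgraph covered by $\gamma,f(\gamma),\dots,f^j(\gamma)$. Since $f(G_j)\subseteq G_{j+1}$, irreducibility gives a strictly increasing chain
$$G_{-1}\subsetneq G_0\subsetneq\dots\subsetneq G_p=\G .$$
All valences in $G_j$ are at least $2$, and $-2\chi(G_j)$ is the sum of the numbers $\mathrm{val}(v)-2$. So $-\chi(G_j)$ never decreases, and it increases in at most $r-1$ of the $p+1$ steps. In every other step, $f^j(\gamma)$ runs once around an embedded circle disjoint from $G_{j-1}$. These circles are pairwise disjoint, and each has $|f^j(\gamma)|\ge q$ vertices. Therefore
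$$p+1\le r-1+\min\{r,\lfloor V/q\rfloor\}.$$

The difference $|f^{j+1}(\gamma)|-|f^j(\gamma)|$ is the sum of $|f(e)|-1$ over the letters of $f^j(\gamma)$. Every edge occurs for some $j\le p$, so $|f^{p+1}(\gamma)|\ge q+c(f)$. On the other hand, $f^{p+1}(\gamma)$ is a legal loop of length $\lambda^{p+1}\ell(\gamma)$, and its average edge length is at least $\ell(\gamma)/q$. So $|f^{p+1}(\gamma)|\le q\lambda^{p+1}$.
\end{proof}

\begin{proof}[Proof of Theorem C]
We may assume $m\ge1$, so that $\lambda>1$. Use Lemmas \ref{excesslem} and \ref{looplem}, with $V\le2r-2$ and $q\le6(r-1)$.

If $q=1$, then $m<\lambda^{2r-1}$. If $q>2r-2$, then $m<6(r-1)\lambda^{r-1}$. Otherwise $m<q\lambda^{r-1+(2r-2)/q}$ with $2\le q\le2r-2$. This expression is convex in $q$, so it is at most the larger of $2\lambda^{2r-2}$ and $(2r-2)\lambda^r$. The latter is at most $6(r-1)\lambda^{r-1}$ if $\lambda\le3$, and at most $2\lambda^{2r-2}$ if $\lambda\ge3$.

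Finally, if $18(r-1)^2\le m<6(r-1)\lambda^{r-1}$, then $\lambda^{r-1}>3(r-1)$, and so $m<2\lambda^{2r-2}$.
\end{proof}

\section{Extremal Maps}\label{examples}

In each example the transition matrix is visibly irreducible. To see that a map is a homotopy equivalence it suffices to check surjectivity on $\pi_1$, as free groups are Hopfian.

\subsection{Fixed Number of Edges}

\begin{ex}\label{rose}
On the rose with $n\ge2$ petals, let
$$e_1\mapsto e_2\mapsto\dots\mapsto e_n\mapsto e_1e_2^m .$$
The case $m=1$ appears in \cite{AKR}. This is a positive automorphism, hence a train track map. Its stretch factor is the positive root $\theta_{n,m}$ of $x^n-mx-1$, and it factors into $m$ proper full folds. A positive word has no subword $zy\ol z$. So by Lemma \ref{short} every fold removes one letter, and every decomposition has exactly $m$ folds.
\end{ex}

\begin{ex}\label{two}
Let $n\ge4$ and $i=\lfloor n/2\rfloor$. On the rose with $n$ petals, let
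$$f(e_i)=e_{i+1}e_1\ol e_{i+1}e_2,\qquad f(e_n)=e_{i+1}e_1^me_{i+2},\qquad f(e_j)=e_{j+1}\ \text{ otherwise}.$$
The image of $f$ contains every $e_j$ other than $e_1$ and $e_{i+1}$. It therefore contains $e_{i+1}e_1\ol e_{i+1}$ and $e_{i+1}e_1^m$, and so is everything.

The map $Df$ preserves the three sets $\{e_1,\dots,e_n\}$, $\{\ol e_1,\dots,\ol e_i\}$ and $\{\ol e_{i+1},\dots,\ol e_n\}$. The only turn taken within one set is $\{e_2,e_{i+1}\}$. It is legal, since $Df^{i-1}$ sends it to the two distinct periodic directions $e_{i+1}$ and $e_{2i}$. So $f$ is a train track map. Solving for the edge lengths gives
\begin{equation}\label{twoeq}
(\lambda^i-\lambda-1)(\lambda^{n-i}-\lambda-1)=2m,
\end{equation}
with both factors positive.

Apply Lemma \ref{short} with $E=e_n$ and the set of words having at most one letter $e_1^{\pm1}$. The number of such letters in the labels falls from $m+1$ to $1$, by at most one per fold. So every decomposition has at least $m$ folds.
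\end{ex}

\begin{proof}[Proof of Corollary \ref{edgecor}]
Write $\theta=\theta_{n,m}$.

(i) By Theorem A and Example \ref{rose}, we have $\Le(n,m)=\theta$ whenever $\theta\le\frac32$ or $m\theta+1\le2m-\frac14$. These conditions are equivalent, respectively, to
$$\big(\tfrac32\big)^n\ge\tfrac32m+1\qquad\text{and}\qquad\big(2-\tfrac5{4m}\big)^n\ge2m-\tfrac14 .$$
The first holds for $(n,m)=(3,1),(4,1),(4,2)$, and for $m<n$ when $n\ge5$. The second holds for $(4,3)$ and $(4,4)$. If $n\ge5$ and $n\le m\le2^{n-1}-n$, then
$$m(2^{n-1}-m)\ge n(2^{n-1}-n)\ge\tfrac58n2^{n-1}.$$
Bernoulli's inequality now gives $(2-\frac5{4m})^n\ge2^n(1-\frac{5n}{8m})\ge2m$.

For $m=2^{n-1}-1$, put $k=2^{n-2}-1$. Consider the positive automorphism with $e_1\mapsto e_1e_2$, $e_n\mapsto e_1(e_1e_2)^k$ and $e_j\mapsto e_{j+1}$ otherwise. Its excess is $m$, so it has a decomposition with $m$ folds. Its stretch factor is the unique positive root of $x^n-x^{n-1}-kx-1$. At $\theta<2$ this polynomial has the value $\theta(2^{n-2}-\theta^{n-2})>0$, so the root is less than $\theta$.

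(ii) We have $m<\theta^{n-1}<m+1$, so $\theta^n=(1+o(1))m^{n/(n-1)}$. Theorem A gives the lower bound. In Example \ref{two} we have $\lambda^n>m$ and $i-1\ge n/5$, so $(\lambda+1)/\lambda^i\le2m^{-1/5}$. Then \eqref{twoeq} gives $\lambda^n=(1+o(1))2m$. The two examples together give the upper bound.
\end{proof}

\subsection{Fixed Rank}

\begin{ex}\label{star}
Let $r\ge3$. Take vertices $o,v_1,\dots,v_r$, a loop $a_i$ at each $v_i$, and an edge $b_i$ from $o$ to each $v_i$. The loops $A_i=b_ia_i\ol b_i$ form a basis of the fundamental group. Let $f(a_i)=a_{i+1}$ and $f(b_i)=b_{i+1}$ for $i<r$, and let
$$f(a_r)=a_2\ol b_2A_1b_2a_2,\qquad f(b_r)=A_2^kA_3b_2\simeq b_2a_2^k\ol b_2\,A_3\,b_2,$$
where $f(b_r)$ is taken to be the reduced path on the right. Then $A_i\mapsto A_{i+1}$ for $i<r$, and $A_r\mapsto gA_2A_1A_2g^{-1}$ with $g=A_2^kA_3$. So $f$ is a homotopy equivalence.

The map $Df$ preserves the sets $\{a_i\}$, $\{\ol a_i\}$ and $\{\ol b_i\}$, so all nondegenerate turns at the $v_i$ are legal. At $o$ the only illegal nondegenerate turn is $\{b_1,b_r\}$, and it is not taken. So $f$ is a train track map.

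Suppose $k\ge1500$ and put $\theta=(14k)^{1/(2r-2)}$, so that $\theta^{r-2}\ge12$. Let $C=\theta^{r-1}/7$, $x(a_i)=\theta^{i-1}$ and $x(b_i)=C\theta^{i-1}$. Then
$$x(f(a_r))\le7C\theta=\theta x(a_r),\qquad x(f(b_r))\le k\theta+6C\theta^2\le\theta x(b_r).$$
By \eqref{test}, $\lambda^{2r-2}\le14k$.

If $zy\ol z$ is a subword of $f(b_r)^{\pm1}$, then $z$ contains no letter $a_i^{\pm1}$, so $|z|\le2$. By Lemma \ref{short}, each fold removes at most $7$ letters. So every decomposition has at least $k/7$ folds.
\end{ex}

\begin{ex}\label{star2}
Modify Example \ref{star} by setting
$$f(b_2)=b_1a_1^J\ol b_1b_3,\qquad f(b_r)=A_2^{\epsilon}(BA_2)^kBb_2,\qquad\text{where } B=f(b_2)\,a_3\,\ol{f(b_2)}.$$
Here $\epsilon=1$ for even $r$ and $\epsilon=0$ for odd $r$. The image on $\pi_1$ contains $A_2$, $B=A_1^JA_3A_1^{-J}$ and $A_4,\dots,A_r$. It also contains a conjugate of $A_2A_1A_2$ by an element of $\langle A_2,B\rangle$. So it contains $A_1$, and then $A_3$.

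Nondegenerate turns at the $v_i$ are legal as before. At $o$ the turns taken are $\{b_1,b_2\}$ and $\{b_1,b_3\}$. Now $Df$ swaps $b_1$ and $b_2$, and $Df^{r-2}(b_3)=b_{1+\epsilon}\ne Df^{r-2}(b_1)$. So both turns are legal.

Given $\theta\ge18$, define $C$ and $x$ by the same formulas, but halve $x(b_i)$ for $i\ge3$. Take $J=\lfloor C\theta^2/4\rfloor$ and $k=\lfloor\theta^{r-2}/18\rfloor$. Then $x(f(b_2))\le C\theta^2=\theta x(b_2)$. It follows that $x(B)\le3C\theta^2$, and $x(A_2)\le C\theta^2$. Hence $x(f(b_r))\le9kC\theta^2\le\theta x(b_r)$. So $\lambda\le\theta$, while
$$c(f)\ge2Jk\ge\theta^{2r-1}/1008 .$$
\end{ex}

The last example is a M\"obius ladder with two doubled edges. It has a long legal loop made mostly of very short edges.

\begin{ex}\label{ladder}
Let $s=r-3$ and $3\le K<s$. Take vertices $v_i$ for $i\in\mathbb Z/2s$. Take edges $a_i$ from $v_i$ to $v_{i+1}$ for $0\le i\le2s$, and $b_i$ from $v_i$ to $v_{i+s}$ for $0\le i\le s$. This graph has rank $r$. The path
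$$\Omega=(a_1\cdots a_K)\,(b_{K+1}\ol a_{s+K}\ol b_K)\,(\ol a_{K-1}\cdots\ol a_2)\,(b_2\ol a_{s+1}\ol b_1)$$
is a loop at $v_1$ with $2K+4$ letters. Let $f$ raise the index of every vertex and edge by one, except that
$$f(a_{2s})=a_1b_2\ol a_{s+1}\ol a_s\ol b_0a_0a_1,\qquad f(b_s)=\ol b_1\,\Omega^k\,\ol a_{2s}b_0a_s\ol b_1 .$$
The map is bijective on vertices, and every edge other than $a_0$ and $b_0$ is the image of an edge. From $f(b_s)$ we recover $b_0$, and from $f(a_{2s})$ we then recover $a_0$. So $f$ is a homotopy equivalence. The map $Df$ preserves the sets $\{a_i\}$, $\{\ol a_i\}$ and $\{b_i,\ol b_i\}$, and each turn taken meets two of them. So $f$ is a train track map.

Given $P\ge80$, put $\theta=P^{1/s}$ and $k=\lfloor P/80\rfloor$. Suppose that $K\le P^2$ and $\theta^{K+1}\le2$. Let $x(a_i)=\theta^i$ and $x(b_i)=P^2\theta^i/10$. Then
\begin{gather*}
x(f(a_{2s}))\le6+4P+\tfrac25P^2\le x(a_{2s}),\qquad x(\Omega)\le4K+4P+\tfrac45P^2\le5P^2,\\
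x(f(b_s))\le(5k+2)P^2\le P^3/10=x(b_s).
\end{gather*}
By \eqref{test}, $\lambda^{r-3}\le P$.

We claim that each fold in any decomposition removes at most $7$ letters. If not, Lemma \ref{short} gives a self-fold of a label $zy\ol z$ with $|z|\ge8$. It creates a loop edge labelled $y$. As $b_0$ is the third letter from the end of $f(b_s)$, the word $y$ avoids $a_0$ and $b_0$. So $y=f(\gamma)$ for a loop $\gamma$ whose edges have one-letter images. In the folded graph, the image of $\gamma$ does not cross the new loop edge, so these two loops are not homologous. Yet both map to $y$ under a homotopy equivalence, which is a contradiction. Hence every decomposition has at least $k(2K+4)/7$ folds.
\end{ex}

\begin{proof}[Proof of Theorem D]
Write $\Lambda=\Lr(r,m)$. Example \ref{star} with $k=1500m$ gives
\begin{equation}\label{starbound}
\Lambda^{2r-2}\le21000\,m .
\end{equation}

(i) The lower bound follows from Theorem C. If $\Lambda\le18$, the upper bound follows from \eqref{starbound}. Otherwise take $18\le\theta<\Lambda$ in Example \ref{star2}. By Lemma \ref{excesslem} that map has excess less than $m$, so $\theta^{2r-1}<1008\,m$. Now let $\theta\to\Lambda$.

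(ii) Put $\psi=\max\{m^{1/3},\min\{m/r,m^{1/2}\}\}$. We must show that $\Lambda^r=\psi^{1+o(1)}$. Inequality \eqref{hillen} gives $\Lambda^r\ge m^{1/3}$. Theorem C gives $m<2\Lambda^{2r}$ or $m<6r\Lambda^r$. Hence $\Lambda^r\ge\psi/6$.

For $m\ge r^2$ the upper bound is \eqref{starbound}. For $m\le r^2$, use Example \ref{ladder} with
$$P=\psi\log^2m,\qquad K=\min\big\{\lfloor P^2\rfloor,\ \lfloor s/\log_2P\rfloor-1\big\}.$$
For large $m$ and $r$ we have $80\le P\le m\le r^2$, and the conditions of that example hold. For some absolute $\delta>0$, every decomposition has at least
$$\delta\min\{P^3,\ rP/\log P\}\ge\delta\,m\log m\ge m$$
folds. Thus $\Lambda^{r-3}\le P=\psi^{1+o(1)}$.
\end{proof}

\section{Further Observations and Questions}\label{further}

\subsection{Tightness}
Consider $e_1\mapsto\dots\mapsto e_n\mapsto e_1^{k+1}\ol e_1^{\,k}$ on the rose. One-letter self-folds, $k$ in all, turn $e_n$ into a path ending in a loop. Then $k$ complete folds wind the path onto the loop. So $m=2k$ and $\lambda^n=m+1$. Thus \eqref{hillen} is attained by maps that backtrack, and Theorem A needs its hypothesis.

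\subsection{Two Applications}
Hillen shows that an expanding irreducible homotopy equivalence that permutes the vertices needs at least $\mathfrak S(\G)$ folds, where $\mathfrak S$ is the stack score \cite[Theorem B]{Hil}. For tight maps of this kind, Theorem A therefore holds with $\mathfrak S(\G)$ in place of $m$.

Section 8 of \cite{Hil} gives an element of $\mathrm{Out}(F_4)$ with stretch factor about $1.203$. It reduces the search for a smaller one to the cases $(n,m)=(6,2),(7,2),(8,2),(8,3)$. Since $\theta_{6,2}$ and $\theta_{8,3}$ exceed $1.21$, Corollary \ref{edgecor} removes the first and last of these.

\subsection{What Remains Open}
For $m>2^{n-1}-n$ we have not found the exact value of $\Le(n,m)$. The upper bound in Theorem D(i) uses a longest fold decomposition. For shortest decompositions in a fixed rank $r\ge3$, Theorem C and Example \ref{star} only place the optimal exponent between $2r-2$ and $2r-1$. Finally, our sharpness statements concern irreducible train track maps. We do not claim that all the examples represent fully irreducible outer automorphisms.

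\end{document}
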